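\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\fun}{\mathbb{F}_1}
\newcommand{\A}{\mathrm{A}}
\newcommand{\Zn}{\mathbb{Z}^n}
\newcommand{\Pn}{\fun\langle x_1,\dots,x_n\rangle}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hall}{\mathrm{H}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\SK}{\mathbf{SK}}
\newcommand{\skn}{\mathfrak{sk}_n}
\newcommand{\iskn}{\widetilde{\mathfrak{sk}}_n}
\newcommand{\Skw}{\mathrm{Skew}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\begin{document}

\title[Shortest paths and skew shapes]{Shortest paths and the Hopf algebra of skew shapes: a short proof and a correction}
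\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Szczesny identifies the Hall algebra of finite, gradable, type $\alpha$ modules over $\Pn$ with the enveloping algebra of a Lie algebra spanned by connected $n$-dimensional skew shapes. We give a short proof for $n\le 2$, in which one observation about shortest paths replaces the induction and case analysis. For every $n\ge 3$ we show that the theorem is false as stated, the smallest counterexample being a module of dimension six. We then prove two corrected versions for all $n$. One keeps the skew shapes and passes to a quotient of the Hall algebra. The other keeps the Hall algebra and allows shapes that are only immersed in $\Zn$. The proofs are self-contained and use neither the Milnor--Moore nor the Poincar\'e--Birkhoff--Witt theorem.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the main theorem of \cite{Sz} in all cases where that theorem is true, and corrects it in the remaining ones. We first recall the statement, then describe our results and their relation to earlier work.

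\subsection{Hall algebras of torsion sheaves over $\fun$}

Let $\A=\Pn$ be the free commutative monoid on $n$ generators with a zero adjoined. Let $\C_n$ be the class of finite pointed $\A$-sets which admit a $\Zn$-grading and are of \emph{type $\alpha$}, meaning that $\A$ acts by partial injections. These are the objects of the category $\A\text{-mod}^{\alpha,gr}_0$ of \cite{Sz}, where they are viewed as torsion sheaves at the origin of $\mathbb{A}^n_{/\fun}$. Their Hall algebra is denoted $\SK_n$.

A \emph{skew shape}, that is, a finite convex sub-poset $S\subset\Zn$, gives an object $M_S\in\C_n$ on which $x_i$ acts by a unit shift in direction $i$. The following are asserted for all $n$ in \cite[\S5.4 and \S6]{Sz}, the second being the main theorem.
\begin{enumerate}
\item[(I)] The indecomposables of $\C_n$ are the $M_S$ with $S$ a connected skew shape, taken up to translation.
\item[(II)] $\SK_n$ is the enveloping algebra of a graded Lie algebra having the delta functions of these $M_S$ as a basis, and the symmetric group $S_n$ acts on both by automorphisms.
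\end{enumerate}

\subsection{Skew shapes in two and in more dimensions}

Statements (I) and (II) cannot be proved in this generality, because both fail for $n\ge3$. Consider the module
\begin{equation}\label{W6}
v_0\xrightarrow{\;x_1\;}v_1\xleftarrow{\;x_2\;}v_2\xrightarrow{\;x_3\;}v_3
\xleftarrow{\;x_1\;}v_4\xrightarrow{\;x_2\;}v_5 ,
\end{equation}
in which all products $x_iv_j$ not shown are zero. It is an indecomposable object of $\C_n$. The degrees of $v_5$ and $v_0$ differ by the degree of $x_3$, so in a skew shape we would have $x_3v_0=v_5$. Here $x_3v_0=0$. The exact range of (I) is as follows.

\begin{theorem*}[\ref{classification} and \ref{counterexample}]
Let $n,m\ge1$. Every $m$-dimensional indecomposable of $\C_n$ comes from a connected skew shape if and only if $n\le2$ or $m\le5$.
\end{theorem*}

The reason for the positive half is that when $n\le 2$, a shortest path in a type $\alpha$ module never follows the same $x_i$ both forwards and backwards. Injectivity of the grading, convexity of its image and the formula for the action all follow at once.

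Let $\Skw_n\subset\C_n$ consist of the direct sums of modules $M_S$. Our version of (II) is the following.

\begin{theorem*}[\ref{main}]
For every $n$, the Hall algebra of $\Skw_n$ is the enveloping algebra of a graded Lie algebra $\skn$ with basis the connected skew shapes. Likewise, $\SK_n$ is the enveloping algebra of a graded Lie algebra with basis the connected immersed skew shapes. The group $S_n$ acts on all of these by automorphisms, and there is an equivariant surjection of Hopf algebras $\SK_n\to\UU(\skn)$. It is an isomorphism if and only if $n\le2$.
\end{theorem*}

Thus the Hopf algebra of skew shapes envisaged in \cite{Sz}, with its stacking product, exists in every dimension. What fails for $n\ge3$ is its identification with the Hall algebra of all of $\C_n$.

\subsection{Relation to earlier work}

In \cite{Sz}, statement (I) is approached by induction on the dimension. One collapses a one-dimensional submodule, decomposes the quotient, and examines the ways in which the missing box can be put back. This is carried out for $n=2$, and the general case is said to be similar. Statement (II) is then deduced using the Hall bialgebra of \cite{Sz2}, two Hopf ideals in it, and the Milnor--Moore theorem.

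Jun and Szczesny take up the classification for finitely generated modules in \cite[Theorem 5.15]{JS}. They also construct Hall algebras of \emph{$T$-sheaves}, which are locally sums of quotients of ideals. The class $\Skw_n$ is of this kind, and the description of its Hall algebra fits into their framework \cite[\S2.2]{JS}, which again uses Milnor--Moore.

The closest linear result is due to Asashiba, Buchet, Escolar, Nakashima and Yoshiwaki \cite{ABENY}. They prove that a thin indecomposable representation of the equioriented commutative two-dimensional grid is an interval representation. Thinness, which they assume, corresponds to injectivity of the grading, which we must prove. They also show that their result fails for the three-dimensional grid. The linearization of \eqref{W6} is a counterexample of the same kind, and the phenomenon should be credited to them. We have not seen its consequence for (I) and (II) recorded.

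The graph of a module and the Hall bialgebra structure are taken from \cite{Sz2}. The triangularity argument in Section \ref{Hall} is standard for Hall algebras; compare \cite{R}. The shortening in Lemma \ref{paths} adapts to partial injections the familiar cancellation $x^{-1}wx=w$ for a word $w$ commuting with $x$. None of our proofs depends on a result from these papers.

\subsection{Outline}

\begin{enumerate}
\item Section \ref{modules} fixes the definitions.
\item Section \ref{Hall} identifies the Hall algebra of a closed class of modules with an enveloping algebra.
\item Section \ref{shapes} contains the shortest path argument, the counterexamples, and a description of the indecomposables for all $n$.
\item Section \ref{Hopf} assembles the main theorem.
\end{enumerate}
The proof of (I) and (II) for $n\le2$ is complete by the end of Section \ref{shortest}.

\section{Modules and their graphs}\label{modules}

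We write $\A=\{x^e\mid e\in\Zn_{\ge0}\}\cup\{0\}$, denote the standard basis of $\Zn$ by $e_1,\dots,e_n$, and order $\Zn$ coordinatewise.

A \emph{module} is a finite pointed set $(M,0)$ with an action of the monoid $\A$ such that $0\cdot u=a\cdot0=0$ for all $u\in M$ and $a\in\A$. We put $M^\circ=M\setminus\{0\}$ and $\dim M=|M^\circ|$. The quotient $M/N$ by a submodule collapses $N$ to the base point, and $M\oplus M'$ is the disjoint union with base points identified. The submodules of $M/N$ are the $L/N$ with $N\subset L\subset M$. The submodules of $M\oplus M'$ are the $N\oplus N'$ with $N\subset M$ and $N'\subset M'$. A module is determined by $n$ self-maps of a finite set, so each dimension contains finitely many isomorphism classes.

The \emph{graph} $\Gamma_M$ has vertex set $M^\circ$, and an edge $u\to x_iu$ labelled $i$ whenever $x_iu\ne0$. For submodules $N\subset L\subset M$, the graph of $L/N$ is the subgraph induced on $L\setminus N$. Direct summands of $M$ correspond to unions of connected components of $\Gamma_M$. Hence a nonzero module is indecomposable exactly when its graph is connected, and every module is uniquely a direct sum of indecomposables. We denote their number by $c(M)$.

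\begin{definition}
A module $M$ is of \emph{type $\alpha$} if $au=av\ne0$ implies $u=v$, for $a\in\A$ and $u,v\in M$. A \emph{grading} is a map $d:M^\circ\to\Zn$ with $d(x_iu)=d(u)+e_i$ whenever $x_iu\ne0$. The class of type $\alpha$ modules admitting a grading is denoted $\C_n$.
\end{definition}

Isomorphisms are not required to respect gradings. Two gradings of an indecomposable module differ by a constant, since their difference is constant along edges.

\begin{rmk}\label{support}
In \cite{Sz} the modules are also required to be supported at the origin, which means that each $x_i$ acts nilpotently. This is automatic, because $M$ is finite and the nonzero terms of $u,x_iu,x_i^2u,\dots$ have distinct degrees.
\end{rmk}

\section{The Hall algebra of a closed class of modules}\label{Hall}

Call a class $\C$ of modules \emph{closed} if it contains $0$ and is stable under isomorphisms, submodules, quotients and direct sums. The class $\C_n$ is closed, since both of its defining conditions pass to subquotients and direct sums.

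For $\C$ closed, let $\Hall_\C$ be the space of finitely supported $\mathbb{Q}$-valued functions on isomorphism classes in $\C$. It is graded by dimension and has a basis of delta functions $\delta_M$. Viewing $\Hall_\C\otimes\Hall_\C$ as finitely supported functions on pairs, put
\begin{equation}\label{structure}
(f\star g)(M)=\sum_{N\subset M}f(M/N)\,g(N),\qquad
(\Delta f)(M,M')=f(M\oplus M').
\end{equation}
Let $\n_\C\subset\Hall_\C$ be the span of the $\delta_I$ with $I$ indecomposable.

We set $\SK_n=\Hall_{\C_n}$. In \cite{Sz} this algebra is obtained from the same formulas by setting $\delta_M=0$ when $M$ is not of type $\alpha$ or admits no grading, and imposing support at the origin. By Remark \ref{support} the two definitions agree.

\subsection{Enveloping algebras}

\begin{proposition}\label{enveloping}
For a closed class $\C$, the space $\Hall_\C$ is a graded Hopf algebra whose Lie algebra of primitive elements is $\n_\C$. The natural map $\phi:\UU(\n_\C)\to\Hall_\C$ is an isomorphism of graded Hopf algebras.
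\end{proposition}

\begin{proof}
Both bracketings of $f\star g\star h$ take the value
\[
\sum_{N\subset L\subset M}f(M/L)\,g(L/N)\,h(N)
\]
at $M$, so $\star$ is associative, with unit $\delta_0$. The coproduct is coassociative because $\oplus$ is associative, and its counit is the algebra map $f\mapsto f(0)$. We have $\Delta\delta_0=\delta_0\otimes\delta_0$ and
\begin{align*}
\Delta(f\star g)(M,M')&=\sum_{N\subset M,\;N'\subset M'}f(M/N\oplus M'/N')\,g(N\oplus N')\\
&=(\Delta f\star\Delta g)(M,M').
\end{align*}
So $\Hall_\C$ is a graded bialgebra. A function is primitive exactly when it vanishes on $0$ and on all sums of two nonzero modules, that is, when it lies in $\n_\C$. Thus $\n_\C$ is a graded Lie algebra and $\phi$ is a map of graded bialgebras.

Totally order the isomorphism classes of indecomposables. For $M=I_1\oplus\dots\oplus I_k$ with $I_1\le\dots\le I_k$, let $u_M=\delta_{I_1}\cdots\delta_{I_k}\in\UU(\n_\C)$. These elements span $\UU(\n_\C)$, since reordering a product changes it only by shorter products. The value of $\phi(u_M)$ at $R$ is the number of chains
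\[
R=R_0\supset R_1\supset\dots\supset R_k=0,\qquad R_{j-1}/R_j\simeq I_j .
\]
Such a chain partitions the vertices of $\Gamma_R$ into $k$ connected sets. Hence $c(R)\le k$, and equality means that these sets are the components, so that $R\simeq M$. For $R=M$ there is at least one chain. Therefore
\[
\phi(u_M)\in p_M\,\delta_M+\operatorname{span}\{\delta_R\mid c(R)<c(M)\}\qquad\text{with }p_M>0 .
\]
By triangularity the $\phi(u_M)$ form a basis of $\Hall_\C$. A linear map taking a spanning family to a basis is bijective. In particular $\Hall_\C$ inherits an antipode from $\UU(\n_\C)$.
\end{proof}

\subsection{Quotients and the action of $S_n$}

For $\sigma\in S_n$, let $\sigma M$ be the pointed set $M$ with $x_{\sigma(i)}$ acting as $x_i$ acts on $M$. Permuting the coordinates of a grading shows that $\C_n$ is stable under this action.

\begin{lemma}\label{functorial}
Let $\C$ be a closed class stable under $S_n$. Then $\sigma\delta_M=\delta_{\sigma M}$ defines an action by graded Hopf automorphisms of $\Hall_\C$ and graded Lie automorphisms of $\n_\C$. If $\D\subset\C$ is another such class, restriction of functions is an equivariant surjection of graded Hopf algebras $\Hall_\C\to\Hall_\D$.
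\end{lemma}

\begin{proof}
The operation $M\mapsto\sigma M$ preserves dimension, submodules, quotients and direct sums, and hence the formulas \eqref{structure}. For $M,M'\in\D$, these formulas involve only values of $f$ and $g$ on $\D$.
\end{proof}

\section{Skew shapes and indecomposable modules}\label{shapes}

\subsection{The module of a skew shape}

\begin{definition}
A subset $S\subset\Zn$ is \emph{convex} if $r\le s\le t$ and $r,t\in S$ imply $s\in S$. A \emph{skew shape} is a finite convex subset. It is \emph{connected} if it is nonempty and connected as a poset.
\end{definition}

Let $M_S=S\sqcup\{0\}$, where $0$ is a new base point, with $x^es=s+e$ if $s+e\in S$ and $x^es=0$ otherwise. Convexity gives $x^f(x^es)=x^{e+f}s$, so $M_S$ is a module. It is of type $\alpha$ and is graded by the inclusion $S\subset\Zn$. Let $\Skw_n\subset\C_n$ be the class of modules isomorphic to direct sums of modules $M_S$.

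\begin{lemma}\label{skewclass}
The class $\Skw_n$ is closed and stable under $S_n$. The map $S\mapsto M_S$ is a bijection from connected skew shapes up to translation to indecomposables of $\Skw_n$ up to isomorphism.
\end{lemma}

\begin{proof}
The nonzero elements of a submodule of $M_S$ form an upward closed subset $T$ of $S$. Both $T$ and $S\setminus T$ are convex, and the submodule and quotient are $M_T$ and $M_{S\setminus T}$. Submodules and quotients of a direct sum are formed summand by summand, so $\Skw_n$ is closed. Also $\sigma M_S\simeq M_{\sigma S}$, where $\sigma e_i=e_{\sigma(i)}$.

By convexity, comparable elements of $S$ are joined by a path in $\Gamma_{M_S}$. So the components of this graph are those of the poset $S$, and each is a connected skew shape. Finally, for $S$ connected, an isomorphism $M_S\to M_{S'}$ gives a second grading of $M_S$, and is therefore a translation. Conversely, translations give isomorphisms.
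\end{proof}

\subsection{Shortest paths}\label{shortest}

A path in $\Gamma_M$ may traverse an edge \emph{forward} or \emph{backward}. Two of its steps are \emph{opposite} if they have the same label and different directions.

\begin{lemma}\label{paths}
Let $M$ be of type $\alpha$. Strictly between two opposite steps of a shortest path in $\Gamma_M$ there is both a forward and a backward step.
\end{lemma}

\begin{proof}
Let the opposite steps traverse the edges $u\to x_iu$ and $v\to x_iv$. The $k\ge0$ steps between them join one of the pairs $\{u,v\}$ and $\{x_iu,x_iv\}$, and all $k+2$ steps together join the other. Suppose the $k$ steps all have the same direction. After exchanging $u$ and $v$ if necessary, some monomial $a$ of degree $k$ satisfies
\[
au=v\qquad\text{or}\qquad ax_iu=x_iv .
\]
These equations are equivalent, by commutativity and type $\alpha$. So both pairs are joined by paths of length $k$, and our path was not shortest.
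\end{proof}

\begin{theorem}\label{classification}
Let $M\in\C_n$ be indecomposable. If $n\le2$ or $\dim M\le5$, then $M\simeq M_S$ for a connected skew shape $S$.
\end{theorem}

\begin{proof}
Fix a grading $d$. We claim that for $u,v\in M^\circ$,
\begin{equation}\label{key}
d(u)\le d(v)\quad\Longrightarrow\quad v=x^{d(v)-d(u)}u .
\end{equation}
It suffices to show that a shortest path from $u$ to $v$ has no backward step. Suppose it has one. Since $d(u)\le d(v)$, every backward step has an opposite step in the path. Choose two opposite steps as close together as possible, say with label $i$. By Lemma \ref{paths} there are a forward and a backward step between them, with labels $j$ and $l$ respectively. The labels $i,j,l$ are distinct, as otherwise there would be a closer opposite pair. Hence $n\ge3$. The path also has a forward step labelled $l$, so it has at least five steps and $\dim M\ge6$. This contradiction proves \eqref{key}.

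Taking $d(u)=d(v)$ in \eqref{key} shows that $d$ is injective. Let $S$ be its image. If $d(u)\le s\le d(v)$, then $x^{s-d(u)}u$ has $v$ as a multiple, so it is nonzero and $s\in S$. Thus $S$ is convex. Again by \eqref{key}, $x^eu\ne0$ exactly when $d(u)+e\in S$. So $d$ induces an isomorphism $M\simeq M_S$, and $S$ is connected because $\Gamma_M$ is.
\end{proof}

Together with Proposition \ref{enveloping} and Lemmas \ref{functorial} and \ref{skewclass}, this proves (I) and (II) for $n\le2$.

\begin{rmk}
For $n\le2$ the proof does not use finiteness. It identifies every indecomposable graded pointed $\A$-set of type $\alpha$, finitely generated or not, with $M_S$ for a connected convex set $S\subset\Zn$.
\end{rmk}

\subsection{Indecomposables which are not skew shapes}

Let $n\ge3$ and $m\ge1$. Take vertices $v_0,\dots,v_{m-1}$. For $1\le j<m$, join $v_{j-1}$ and $v_j$ by an edge directed from the vertex of even index to the vertex of odd index, and label it by the $i\in\{1,2,3\}$ with $i\equiv j\pmod 3$. On $W_m=\{0,v_0,\dots,v_{m-1}\}$, let $x_i$ send a vertex along its outgoing edge labelled $i$ if there is one, and to $0$ otherwise. Then $W_6$ is the module \eqref{W6}.

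\begin{theorem}\label{counterexample}
For $n\ge3$, each $W_m$ is an indecomposable object of $\C_n$. If $m\ge6$, it is not isomorphic to any $M_S$.
\end{theorem}

\begin{proof}
No vertex meets two edges with the same label, so each $x_i$ is a well-defined partial injection. No vertex has both an incoming and an outgoing edge, so all composites $x_ix_j$ are zero. Hence the $x_i$ commute and $W_m$ is a module of type $\alpha$. Its graph is a path, so it is indecomposable, and a grading can be defined one vertex at a time. For $m\ge6$, every grading satisfies
\[
d(v_5)-d(v_0)=e_1-e_2+e_3-e_1+e_2=e_3 .
\]
An isomorphism $W_m\to M_S$ would therefore send $v_0$ and $v_5$ to elements $s$ and $s+e_3$ of $S$. But then $x_3s\ne0$, whereas $x_3v_0=0$.
\end{proof}

\begin{rmk}
This example shows why the induction of \cite{Sz} does not extend to $n=3$. The quotient $W_6/\{0,v_5\}=W_5$ is a skew shape. When the box of $v_5$ is put back, it lands next to the box of $v_0$, although the module has no edge between them. For $m\ge7$ the grading is not even injective, since $d(v_6)=d(v_0)$.
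\end{rmk}

\subsection{Immersed skew shapes}

For arbitrary $n$, a module in $\C_n$ is still a skew shape above and below each of its elements. This local condition is a combinatorial restatement of the definition of $\C_n$.

\begin{definition}
An \emph{immersed skew shape} is a finite poset $P$ with a map $d:P\to\Zn$ which, for every $p\in P$, takes each of the posets $P_{\ge p}$ and $P_{\le p}$ isomorphically onto a skew shape. It is \emph{connected} if $P$ is nonempty and connected. Two connected immersed skew shapes are identified if there is a poset isomorphism under which the maps $d$ differ by a translation.
\end{definition}

\begin{proposition}\label{immersed}
For every $n$, isomorphism classes of indecomposables in $\C_n$ correspond bijectively to connected immersed skew shapes. The module $M_S$ corresponds to the inclusion $S\subset\Zn$.
\end{proposition}

\begin{proof}
Given $M\in\C_n$ with a grading $d$, order $P=M^\circ$ by setting $p\le q$ if $q\in\A p$. The grading makes this relation antisymmetric and is order preserving. The set $P_{\ge p}$ consists of the nonzero elements $x^ep$, of degree $d(p)+e$. The set $P_{\le p}$ consists of the solutions $q_e$ of $x^eq=p$, of degree $d(p)-e$, and by type $\alpha$ there is at most one for each $e$. In either case, if $e$ occurs and $0\le f\le e$, then $f$ occurs and the corresponding elements are comparable, since
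\[
x^ep=x^{e-f}(x^fp),\qquad q_f=x^{e-f}q_e .
\]
So $(P,d)$ is an immersed skew shape.

Conversely, given $(P,d)$, let $x^ep$ be the element of $P_{\ge p}$ of degree $d(p)+e$, or $0$ if there is none. If $r=x^f(x^ep)\ne0$, then $r=x^{e+f}p$ by transitivity. If $r=x^{e+f}p\ne0$, then $q=x^ep$ is nonzero by convexity, and $q\le r$ because $d$ reflects the order on $P_{\ge p}$; thus $r=x^fq$. Hence $P\sqcup\{0\}$ is a module, graded by $d$. It is of type $\alpha$ because $d$ is injective on each $P_{\le r}$.

The two constructions are mutually inverse, and the components of $P$ are those of $\Gamma_M$. For indecomposable $M$ the grading is unique up to translation, which gives the bijection.
\end{proof}

\section{The Hopf and Lie algebras of skew shapes}\label{Hopf}

Put $\skn=\n_{\Skw_n}$ and $\iskn=\n_{\C_n}$. Each is graded by the number of boxes, and its bracket is the commutator in the corresponding Hall algebra.

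\begin{theorem}\label{main}
Let $n\ge1$.
\begin{enumerate}
\item $\Hall_{\Skw_n}\simeq\UU(\skn)$ as graded Hopf algebras. The $\delta_{M_S}$, for $S$ a connected $n$-dimensional skew shape up to translation, form a basis of $\skn$.
\item $\SK_n\simeq\UU(\iskn)$ as graded Hopf algebras. The connected immersed skew shapes index a basis of $\iskn$.
\item $S_n$ acts on these Hopf and Lie algebras by automorphisms, and restriction is an equivariant surjection of graded Hopf algebras
\[
\rho:\SK_n\longrightarrow\Hall_{\Skw_n}\simeq\UU(\skn).
\]
\item The map $\rho$ is bijective in degree $m$ if and only if $n\le2$ or $m\le5$. In particular, $\SK_n\simeq\UU(\skn)$ for $n\le2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (1) and (2) are Proposition \ref{enveloping} combined with Lemma \ref{skewclass} and Proposition \ref{immersed} respectively. Part (3) is Lemma \ref{functorial}. The kernel of $\rho$ is spanned by the $\delta_M$ with $M\in\C_n$ and $M\notin\Skw_n$. By Theorem \ref{classification}, applied to each summand, there is no such $M$ of dimension $m$ if $n\le2$ or $m\le5$. Otherwise $W_m$ is one, by Theorem \ref{counterexample}.
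\end{proof}

We conclude by showing that for $n\ge3$ statement (II) cannot be recovered by choosing another graded isomorphism, or by passing to the span of the skew shapes inside $\SK_n$.

\begin{proposition}
Let $n\ge3$.
\begin{enumerate}
\item Let $\mathfrak{g}$ be a graded Lie algebra with one basis element of degree $|S|$ for each connected skew shape $S$ up to translation. Then $\UU(\mathfrak{g})$ and $\SK_n$ are not isomorphic as graded vector spaces.
\item The span in $\SK_n$ of the $\delta_{M_S}$ with $S$ connected is not closed under the commutator.
\end{enumerate}
\end{proposition}

\begin{proof}
The degree six part of $\UU(\mathfrak{g})$ is spanned by ordered monomials, one for each isomorphism class of dimension six in $\Skw_n$. The class $\C_n$ contains all of these and also $W_6$, which proves (1).

For (2), the modules $W_1$ and $W_5$ come from connected skew shapes by Theorem \ref{classification}. The submodule $\{0,v_5\}$ shows that $(\delta_{W_5}\star\delta_{W_1})(W_6)>0$. A submodule of $W_6$ isomorphic to $W_5$ would contain three vertices with outgoing edges. These could only be $v_0,v_2,v_4$, which generate all of $W_6$. Hence $(\delta_{W_1}\star\delta_{W_5})(W_6)=0$, and $[\delta_{W_5},\delta_{W_1}]$ does not vanish at $W_6$.
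\end{proof}

\end{document}
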